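\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\Ch}{{\rm Ch}}

\title{A short proof of the local gap criterion\\ for the spectral localizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerjan and Schulz-Baldes showed that a local spectral gap of a lattice Hamiltonian,
together with relative bounds on the Hamiltonian and its commutator with position,
opens a gap of the spectral localizer and makes its signature independent of the
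volume. Here this theorem is derived, with all its constants, from a triangle
inequality for a suitably normalized vector. One estimate gives both the gap and the
stability of the signature. The proof also shows that the norm of the Hamiltonian can
be dropped from the criterion. It admits a wider class of cutoff functions, one of
which has the commutator constant $8/\pi$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Chern number of an insulator can be read off a finite matrix: it is half the
signature of the spectral localizer \cite{LS1,LS2}. For this to be meaningful, the
matrix has to be invertible and its signature must not change when the sample is
enlarged. Loring and Schulz-Baldes proved both facts for globally gapped Hamiltonians.
With heterostructures in mind, Cerjan and Schulz-Baldes \cite[Theorem~6]{CS} showed that
a gap near the probe site is enough, and that all operator norms in the criterion may
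be damped away from that site. This note gives a simpler proof of their theorem.

\vspace{.2cm}

The proof in \cite{CS} refines that of \cite{LS1,LS2} and \cite[Theorem~10.3.1]{DSW}.
A tapering function is commuted through the square of the Hamiltonian, which leaves an
error operator with three terms. The square of the Dirac operator is split into two
parts, one of which absorbs this error after a factorization through a resolvent. A
variant of the whole estimate is then needed along a homotopy, which is run in both
of the volumes to be compared. Among later works, \cite{Kaa} carries the tapering method
over to Hilbert modules and \cite{vdD} quotes the gap estimate from \cite{DSW}. The
elementary approach of \cite{BSW} truncates differently, but it requires a global gap
$g$, exponential locality and a radius at least of order $\|H\|^2/(\kappa g)$, so it
does not give the local criterion. Unbounded Hamiltonians are the subject of \cite{SB}.
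Of that paper I could consult only Proposition~2, an infinite-volume estimate obtained
by the same resolvent factorization.

\vspace{.2cm}

Three changes shorten the argument. First, the estimate is made on a vector, before
squaring. The cutoff then passes through $H$ once, by the triangle inequality, and no
error operator appears. Second, the vector is normalized by the two positive terms that
produce the gap, and not by its length. This normalization controls the relative norms
as well, so the splitting and the factorization both disappear. Third, the homotopy
switches off the Hamiltonian only outside of the ball. It is invisible to the cutoff, so
the same estimate holds along it, and it joins the two volumes directly. The gap estimate
thereby reduces to the three lines \eqref{eq-Norm}, \eqref{eq-Triangle} and \eqref{eq-Key}.

\vspace{.2cm}

The shorter proof also gives more. For example, in dimension $d=2$ the localizer is
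$$
L_\kappa\;=\;
\begin{pmatrix}
-H & \kappa(X_1-\imath X_2)\\ \kappa(X_1+\imath X_2) & H
\end{pmatrix}
\;.
$$
If $g_\rho$ is the local gap on the disc of radius $\rho$ and
\begin{equation}
\label{eq-2d}
\frac{2\,g_\rho}{\rho}\;<\;\kappa\;\leq\;
\frac{g_\rho^2}{5\,\|[X_1+\imath X_2,H]\|}
\;,
\end{equation}
then the restrictions of $L_\kappa$ to all finite sets containing the disc have a gap
of at least $\frac12 g_\rho$ and the same signature. No bound on $\|H\|$ enters, see
Section~\ref{sec-NoNorm}. In view of \cite{SB}, no priority is claimed for this last
feature.

\vspace{.2cm}

Several ingredients are not new. Squaring the localizer, using a cutoff, and deforming
to a direct sum with a Dirac operator of signature zero go back to \cite{LS1,LS2}.
Local gaps and relative bounds are from \cite{CS}. Cutting off a vector at the cost of
a commutator is standard in spectral approximation, see \cite{Wit} for a recent
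instance. The commutator formula in Appendix~\ref{app-Cutoff} is classical \cite{BR},
and the cutoff used there is the piecewise quadratic function of \cite{LS1} with its
plateau removed. All that is needed is proved below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local gaps and cutoff functions}

Fix an even dimension $d$, a point $x\in\RM^d$ and anticommuting selfadjoint unitaries
$\gamma_1,\ldots,\gamma_{d+1}$ on $\CM^{d'}$, where $d'=2^{d/2}$. With the position
operators $X_1,\ldots,X_d$, define on $\Hh=\ell^2(\ZM^d,\CM^N)\otimes\CM^{d'}$
$$
D\;=\;\sum_{j=1}^d(X_j-x_j)\otimes\gamma_j\;,
\qquad
\Gamma\;=\;\one\otimes\gamma_{d+1}\;.
$$
Then $D\Gamma=-\Gamma D$ and $D^2=|X-x|^2$. Both operators act site by site, so they
commute with scalar functions of the position, and $D$ has an orthonormal basis of
eigenvectors. For $\Lambda\subset\ZM^d$, let $\Hh_\Lambda$ be the space of vectors
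supported in $\Lambda$ and $\one_\Lambda$ the projection onto it. The ball
$B_\rho=\{n\in\ZM^d:|n-x|<\rho\}$ is assumed to be non-empty, and
$\one_\rho=\one_{B_\rho}$. The Hamiltonian $H$ is a bounded selfadjoint operator on
$\ell^2(\ZM^d,\CM^N)$. It is identified with $H\otimes\one$ and hence commutes with
$\Gamma$.

\begin{definition}[\cite{CS}]
$H$ is weakly local if it preserves the domain of $D$ and $[D,H]$ is bounded. Its
$\rho$-local gap $g_\rho$ at $x$ is the largest $g\geq0$ with
$\one_\rho H^2\one_\rho\geq g^2\one_\rho$, that is, with
\begin{equation}
\label{eq-LocalGap}
\|H\xi\|\;\geq\;g\,\|\xi\|\qquad\mbox{for all }\xi\in\Hh_{B_\rho}\;.
\end{equation}
\end{definition}

\begin{definition}
A cutoff is an even function $F:\RM\to[0,1]$ that vanishes for $|y|\geq1$ and satisfies
$F(y)^2+4y^2\geq1$ for all $y$. One sets $F_\rho=F(D/\rho)$.
\end{definition}

The tapering functions of \cite{CS} equal $1$ on $[-\frac12,\frac12]$, so each of them
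is a cutoff. The operator $F_\rho$ is multiplication by $F(|n-x|/\rho)$, and therefore
\begin{equation}
\label{eq-Cutoff}
0\;\leq\;F_\rho\;\leq\;\one_\rho\;,
\qquad
\one\;\leq\;F_\rho^2+\tfrac{4}{\rho^2}\,D^2\;.
\end{equation}
Given a resolvent $R$ of $D$, a number $C_F\geq0$ is called a tapering constant if,
for some cutoff $F$,
\begin{equation}
\label{eq-Taper}
\|[F_\rho,H]R\|\;\leq\;\frac{C_F}{\rho}\,\|[D,H]R\|\;.
\end{equation}
Appendix~\ref{app-Cutoff} shows that every $C_F\geq\frac8\pi\approx2.55$ is a tapering
constant for all weakly local $H$ and all $\rho$ and $R$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gap and half-signature of the spectral localizer}

The spectral localizer with tuning parameter $\kappa>0$ is
$$
L_\kappa\;=\;\kappa\,D\,-\,H\,\Gamma\;.
$$
Its compression to $\Hh_\Lambda$ is written $L_\kappa^\Lambda$, and $L_{\kappa,\rho}$
if $\Lambda=B_\rho$. When $L_{\kappa,\rho}$ is invertible, the local index is
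$\Ch_{\kappa,\rho}=\frac12\,\Sig(L_{\kappa,\rho})$.

\begin{theorem}
\label{theo-Main}
Let $H$ be weakly local with $g_\rho>0$. For $a,b\geq0$ with $a+b^2<1$ and $\kappa>0$, put
$$
R_\kappa\;=\;\big(\imath\,\one+\tfrac{c\,\kappa}{g_\rho}\,D\big)^{-1}\;,
\qquad
c\;=\;\big(\tfrac{a}{1-a-b^2}\big)^{\frac12}\;,
$$
and let $C_F$ be a tapering constant for $R=R_\kappa$. Assume that
\begin{equation}
\label{eq-Crit}
\frac{2\,g_\rho}{\rho}\;<\;\kappa\;\leq\;
\frac{(1-a-b^2)\,g_\rho^3}{\big(C_F\,\|HR_\kappa\|+g_\rho\big)\,\|[D,H]R_\kappa\|}\;.
\end{equation}
Then, for every finite $\Lambda\supset B_\rho$, the matrix $L_\kappa^\Lambda$ is
invertible and
$$
(L_\kappa^\Lambda)^2\;\geq\;b^2g_\rho^2\,\one_\Lambda\;,
\qquad
\tfrac12\,\Sig(L_\kappa^\Lambda)\;=\;\Ch_{\kappa,\rho}\;.
$$
In particular, this holds for $L_{\kappa,\rho'}$ with any $\rho'\geq\rho$. Furthermore,
$\Ch_{\kappa,\rho}$ is constant on every connected set $J$ of pairs $(\kappa,\rho)$
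satisfying these hypotheses.
\end{theorem}

\begin{remark}
{\rm
This contains Theorem~6 and Proposition~12 of \cite{CS}. Any constant for which
\eqref{eq-Taper} holds is allowed, even if it holds only for the Hamiltonian at hand.
For the values $C_F=8$ and $C_F=4.56$ obtained in \cite{LS1,CS}, the bound
\eqref{eq-Taper} is automatic by Appendix~\ref{app-Cutoff}. If $[D,H]=0$, the upper
bound in \eqref{eq-Crit} is read as $+\infty$.
}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
The notation of \cite{CS} also lets $B_\rho$ stand for the open cube of side $\rho$.
The proof there uses $F_\rho^2\leq\one_\rho$ and so concerns the ball, as does
Theorem~\ref{theo-Main}. Since the proof below uses $g_\rho$ only through
\eqref{eq-LocalGap}, it covers the cube via its inscribed ball, with $\rho/2$ in place
of $\rho$ in \eqref{eq-Taper} and in the lower bound on $\kappa$. Nothing more is claimed
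for cubes, and without some such change the statement is false. Indeed, take $d=2$, $x=0$,
$\rho=4$, and let $H$ be the adjacency matrix of the path $(j,0)$, $|j|\leq2$, extended
by the identity on all other sites. The local gap on the cube is $1$ and
$\|H\|=\|[D,H]\|=\sqrt3$. For any tapering function of \cite{CS} one has $[F_\rho,H]=0$,
so \eqref{eq-Taper} and \eqref{eq-Crit} hold with $a=0$, $b=C_F=0.01$ and $\kappa=0.55$.
Yet the localizer on the cube annihilates the vector with components $\kappa|0,0\rangle$
and $|1,0\rangle-|{-1},0\rangle$.
}
\hfill $\diamond$
\end{remark}

\noindent{\bf Proof} of Theorem~\ref{theo-Main}. Abbreviate $g=g_\rho$, $R=R_\kappa$,
$v=\|[D,H]R\|$ and $s=(1+c^2)^{\frac12}$. As $s^2=\frac{1-b^2}{1-a-b^2}$, the upper
bound in \eqref{eq-Crit} says
\begin{equation}
\label{eq-Crit2}
\kappa\,v\,s^2\,\big(1+\tfrac{1}{g}\,C_F\,\|HR\|\big)\;\leq\;(1-b^2)\,g^2\;.
\end{equation}
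For $t\in[0,1]$, consider on $\Hh_\Lambda$ the selfadjoint matrix
$$
L(t)\;=\;\kappa\,D\,-\,G\,H\,G\,\Gamma\;,
\qquad
G\;=\;\one_\rho+t\,(\one_\Lambda-\one_\rho)\;.
$$
Here $G$ commutes with $D$ and $\Gamma$, and $F_\rho\leq G\leq\one$ and $F_\rho G=F_\rho$.

\vspace{.2cm}

\noindent{\it The gap.} Scale a non-zero vector $\psi\in\Hh_\Lambda$ so that
\begin{equation}
\label{eq-Norm}
g^2\,\|F_\rho\psi\|^2\,+\,\kappa^2\,\|D\psi\|^2\;=\;g^2\;.
\end{equation}
By \eqref{eq-Cutoff} and $\frac2\rho<\frac\kappa g$, one has $\|\psi\|\leq1$, with
equality only if $D\psi=0$. Hence $m=\|R^{-1}\psi\|$ satisfies
$m^2=\|\psi\|^2+\frac{c^2\kappa^2}{g^2}\|D\psi\|^2\leq s^2$. The vector $\phi=G\psi$
has $F_\rho\phi=F_\rho\psi$ and $\|R^{-1}\phi\|\leq m$. Thus \eqref{eq-LocalGap},
\eqref{eq-Taper} and $\frac1\rho<\frac{\kappa}{2g}$ give
\begin{equation}
\label{eq-Triangle}
\|GH\phi\|\;\geq\;\|F_\rho H\phi\|
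\;\geq\;\|HF_\rho\psi\|-\|[F_\rho,H]\phi\|
\;\geq\;g\,\|F_\rho\psi\|-\tfrac{\kappa}{2g}\,C_F\,v\,m\;.
\end{equation}
For non-negative numbers, $p\geq q-r$ implies $p^2\geq2pq-q^2\geq q^2-2qr$. Apply this
to \eqref{eq-Triangle}, and note that $\|[D,H]\Gamma\phi\|=\|[D,H]\phi\|\leq vm$. Using
$D\Gamma=-\Gamma D$ and then \eqref{eq-Norm}, one finds
\begin{equation}
\label{eq-Key}
\|L(t)\psi\|^2
\;=\;\kappa^2\|D\psi\|^2+\|GH\phi\|^2-\kappa\,\langle\phi|[D,H]\Gamma\phi\rangle
\;\geq\;g^2-\kappa\,v\,m\,\big(1+C_F\|F_\rho\psi\|\big)\;.
\end{equation}
Now $m\leq s\leq s^2$ and
$g\|F_\rho\psi\|\leq\|HF_\rho\psi\|=\|HR\,F_\rho\,R^{-1}\psi\|\leq s\|HR\|$. Therefore
\eqref{eq-Crit2} yields
$$
\|L(t)\psi\|\;\geq\;b\,g\;\geq\;b\,g\,\|\psi\|\;.
$$
The matrix $L(t)$ is invertible even when $b=0$. For $v=0$ this is immediate from
\eqref{eq-Key}. For $v>0$ the inequality in \eqref{eq-Key} is strict, because either
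$\|\phi\|<1$, or $D\psi=0$ and the scalar product vanishes.

\vspace{.2cm}

\noindent{\it The signature.} The path $L(t)$ is continuous and invertible, so its
signature is constant. Its endpoints are
$$
L(1)\;=\;L_\kappa^\Lambda\;,
\qquad
L(0)\;=\;L_{\kappa,\rho}\,\oplus\,\kappa\,D|_{\Hh_{\Lambda\setminus B_\rho}}\;.
$$
The last summand anticommutes with $\Gamma$ and so has signature $0$. This proves the
claims on $L_\kappa^\Lambda$. Finally, let $(\kappa_0,\rho_0)\in J$ and fix
$\rho'>\rho_0$. Since $L_{\kappa_0,\rho'}$ is invertible, all nearby
$(\kappa,\rho)\in J$ satisfy
$\Ch_{\kappa,\rho}=\Ch_{\kappa,\rho'}=\Ch_{\kappa_0,\rho'}=\Ch_{\kappa_0,\rho_0}$.
Thus the index is locally constant on $J$, hence constant.
\hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A criterion without the norm of the Hamiltonian}
\label{sec-NoNorm}

The quantity $\|HR_\kappa\|$ was brought in after \eqref{eq-Key} only to recover the
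form of the criterion in \cite{CS}. It can be left out.

\begin{proposition}
\label{prop-NoNorm}
Theorem~\ref{theo-Main} remains true if \eqref{eq-Crit} is replaced by
\begin{equation}
\label{eq-NoNorm}
\frac{2\,g_\rho}{\rho}\;<\;\kappa\;\leq\;
\frac{(1-b^2)\,g_\rho^2}{\big(\sqrt{1+c^2}+\max\{1,c\}\,C_F\big)\,\|[D,H]R_\kappa\|}\;.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} With $f=\|F_\rho\psi\|\leq1$, the normalization \eqref{eq-Norm}
gives $m^2\leq1+c^2(1-f^2)$. Hence $m^2f^2\leq\max\{1,c^2\}\,f^2(2-f^2)\leq\max\{1,c^2\}$.
Together with $m\leq s$ and \eqref{eq-NoNorm}, this bounds the right side of
\eqref{eq-Key} from below by $b^2g^2$. The rest of the proof is unchanged.
\hfill $\Box$

\vspace{.2cm}

Take $C_F=\frac8\pi$, $b=\frac12$ and $c\leq\frac12$. As
$\frac{\sqrt5}{2}+\frac8\pi<\frac{15}{4}$, it is then sufficient that
\begin{equation}
\label{eq-Five}
\frac{2\,g_\rho}{\rho}\;<\;\kappa\;\leq\;\frac{g_\rho^2}{5\,\|[D,H]R_\kappa\|}\;.
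\end{equation}
For $d=2$ and $c=0$ this is \eqref{eq-2d}.

\begin{remark}
{\rm
In \cite{CS}, the value $C_F\approx2$ is supported by heuristics and numerics for
nearest neighbor models. Criterion \eqref{eq-Crit} with $C_F=2$ is in fact sufficient
for every weakly local $H$, without assuming \eqref{eq-Taper}, in each of two cases.
The first is $\|HR_\kappa\|\geq\frac4\pi g_\rho$, where it implies \eqref{eq-NoNorm}
with $C_F=\frac8\pi$. The second is $x\in\ZM^d$ and $b=c=\frac12$, the choice made in
the introduction of \cite{CS}. Here a vector supported at $x$ shows that
$\|HR_\kappa\|\geq g_\rho$, and then \eqref{eq-Crit} with $C_F=2$ implies
\eqref{eq-Five}.
}
\hfill $\diamond$
\end{remark}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The commutator bound for a cutoff}
\label{app-Cutoff}

Let $F(y)=1-2y^2$ for $|y|\leq\frac12$, let $F(y)=2(1-|y|)^2$ for
$\frac12\leq|y|\leq1$, and let $F(y)=0$ otherwise. This is a cutoff because
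$(1-2y^2)^2\geq1-4y^2$.

\begin{lemma}
For this $F$, every weakly local $H$ and every bounded function $R$ of $D$, the bound
\eqref{eq-Taper} holds with $C_F=\frac8\pi$.
\end{lemma}

\noindent{\bf Proof.} The tent function $T(y)=\max\{0,2-4|y|\}$ equals
$\int e^{\imath py}\,k(p)\,dp$ with the Fej\'er kernel
$k(p)=\frac{8\sin^2(p/4)}{\pi p^2}\geq0$. Therefore
$$
F'(y)\;=\;T(y+\tfrac12)-T(y-\tfrac12)\;=\;\int e^{\imath py}\,w(p)\,dp\;,
\qquad
w(p)\;=\;2\imath\,\sin(\tfrac p2)\,k(p)\;.
$$
As a weak integral,
$$
[F_\rho,H]\;=\;\frac1\rho\int dp\;w(p)\int_0^1d\tau\;
e^{\imath\tau pD/\rho}\,[D,H]\,e^{\imath(1-\tau)pD/\rho}\;.
$$
Indeed, between eigenvectors of $D$ with eigenvalues $\rho y$ and $\rho y'$ this is the
identity $F(y)-F(y')=(y-y')\int_0^1F'(\tau y+(1-\tau)y')\,d\tau$, multiplied by the
matrix element of $H$. Since $R$ commutes with the exponentials, \eqref{eq-Taper}
follows with $C_F=\|w\|_{L^1}$.

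The trivial bound $\|w\|_{L^1}\leq2\,T(0)=4$ already covers the constant $4.56$ of
\cite{CS}. For the exact value, expand
$|\sin(\frac p2)|=\sum_{n\in\ZM}\alpha_ne^{\imath np}$. This series converges
absolutely and $\alpha_0=\frac2\pi$. As $T$ vanishes at all non-zero integers,
$\|w\|_{L^1}=2\sum_n\alpha_nT(n)=2\,\alpha_0\,T(0)=\frac8\pi$.
\hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
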